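\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textheight=235mm,textwidth=160mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Convergence of the relaxations of D-optimal design]
{Convergence of the semidefinite relaxations of D-optimal design
via successive maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Castro, Gamboa, Henrion, Hess and Lasserre showed that the
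moment-sum-of-squares hierarchy converges to the D-optimal moments for
polynomial regression on a compact semi-algebraic set. We give a short,
self-contained proof that uses neither a Positivstellensatz nor Lagrange
multipliers. Maximizing $n+1$ linear functions in succession over the
pseudo-moment sequences produces a point of the design space. A comparison of
two traces then gives all the assertions of the theorem, with error bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex design theory}
Suppose that a polynomial of degree $d$ in $n$ variables is to be estimated from
noisy measurements taken in a compact set $\X\subset\R^n$. An \emph{approximate
design} is a probability measure $\mu$ on $\X$ which says how the measurements
are distributed. If $\vv_d(x)$ is the vector of monomials of degree at most $d$,
the design is \emph{D-optimal} when it solves
\begin{equation}\label{eq:design}
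\max_\mu\ \log\det\int_\X\vv_d(x)\vv_d(x)^\top d\mu(x).
\end{equation}
Only the moments of $\mu$ up to order $2d$ enter this problem, but the set of
these moments is hard to describe. For semi-algebraic $\X$, De Castro, Gamboa,
Henrion, Hess and Lasserre \cite{source} replace it with the semidefinite outer
approximations of Lasserre \cite{lasserre}. Their main result
\cite[Theorem~4.4]{source} is that the optimal values, optimal solutions and
Christoffel polynomials of the relaxations converge to those of
\eqref{eq:design}, and that a sum-of-squares (SOS) certificate makes the
convergence finite.

\subsection{State of the art}
The solutions of \eqref{eq:design} are characterized by the equivalence theorem
of Kiefer and Wolfowitz \cite{kw}. In \cite{source}, this characterization and
its analogue for the relaxations are derived from conic Karush--Kuhn--Tucker
conditions, together with Tchakaloff's theorem and a moment bound of Lasserre and
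Netzer. Convergence is obtained by extracting a weak-$\star$ limit and
representing it by a measure through Putinar's theorem \cite{putinar}. The
journal version \cite{journal} covers Kiefer's other criteria and also rests on
Putinar's theorem.

That theorem carries the real difficulty. Its original proof uses the spectral
theorem for commuting self-adjoint operators. Later proofs use maximal quadratic
modules \cite{jacobi}, P\'olya's theorem \cite{schweighofer,averkov}, or a
reduction to Archimedean semirings \cite{schmudgen}. The closest to the present
work is that of Burgdorf, Scheiderer and Schweighofer \cite{bss}. They take an
extreme positive functional $L$, supplied by the Krein--Milman theorem, and show
that it is multiplicative by splitting it into $L(a\,\cdot)$ and
$L((1-a)\,\cdot)$ for a small sum of squares $a$. As $1-a$ need not be a sum of
squares, positivity of the second piece requires estimates on the Taylor
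polynomials of $\sqrt{1-a}$. Reweighting a functional by a square is also a
familiar device for rounding SOS relaxations, see \cite{bks14,bks17} and, more
recently, \cite{jwx}.

\subsection{Contribution}
We prove \cite[Theorem~4.4]{source}, and the supporting Theorems~4.2 and~4.3 of
that paper, under the same hypotheses. Besides linear algebra and compactness,
the proof uses only Carath\'eodory's theorem on convex hulls. It has two steps.

The first step (Proposition~\ref{prop:max}) takes the place of Putinar's theorem.
If a positive functional maximizes $L(h)$, reweighting it by $(1+tq)^2$ cannot
improve it, and the term of first order in $t$ gives $L(hq)=L(h)L(q)$. The set of
maximizers is again closed under reweighting, so the argument can be repeated
with $h=x_1,\dots,x_n$, and it ends at a point evaluation. Only squares are used
as weights, so no square root has to be approximated. No extreme point, operator
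or representing measure is needed either. The model for this argument is the
simultaneous diagonalization of commuting symmetric matrices by Rayleigh
quotients; we have not seen it applied in this way to quadratic modules.

The second step (Lemma~\ref{lem:compare}) compares two moment matrices through
two traces. This pair of trace inequalities appears in Harman and Pronzato
\cite{hp}, where it serves to discard support points. Here it gives the
uniqueness statements and all four parts of the convergence theorem at once. It
also bounds every error in terms of one number, the relaxation gap for maximizing
the optimal Christoffel polynomial.

\subsection{Outline of the paper}
Section~\ref{sec:moments} sets up the relaxations and carries out the first step.
Section~\ref{sec:ideal} contains the second step and completes the proof.
Sections~\ref{sec:cert} and~\ref{sec:example} are complements: they treat the SOS
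certificates and an example in which no relaxation is exact.

\section{Polynomial optimal design and moments}\label{sec:moments}

\subsection{The design space}
Fix $n,d\geq1$ and put $N:=\binom{n+d}{n}$. Write $\R[x]_k$ for the real
polynomials of degree at most $k$ in $x=(x_1,\dots,x_n)$. The design space is
\begin{equation}\label{eq:X}
\X:=\{x\in\R^n:\ g_j(x)\geq0,\ j=1,\dots,m\},\qquad g_1=1-\|x\|^2,
\end{equation}
where the $g_j$ are nonzero polynomials, and we assume that $\X$ has nonempty
interior. These are the hypotheses of \cite[Section~4.3]{source}; a ball
constraint of another radius is brought to this form by scaling. We set $g_0:=1$.

\subsection{Moments and the moment matrix}
We identify a vector $\y=(y_\alpha)_{|\alpha|\leq2d}$ with the linear functional
$L_\y$ on $\R[x]_{2d}$ given by $L_\y(x^\alpha)=y_\alpha$. Its \emph{moment
matrix} $\M(\y):=(y_{\alpha+\beta})_{|\alpha|,|\beta|\leq d}$ has size $N$, and
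every coordinate of $\y$ occurs among its entries. Let
\[
K:=\Big\{\int_\X\vv_{2d}\,d\mu:\ \mu\text{ a probability measure on }\X\Big\}.
\]
Carath\'eodory's theorem says that, in an affine space of dimension $k$, a point
in the convex hull of a set is a convex combination of at most $k+1$ points of
that set. Apply it to the compact set $\vv_{2d}(\X)$ in the hyperplane $y_0=1$.
The convex hull of this set is then compact, so it contains each integral
$\int\vv_{2d}\,d\mu$ as a limit of Riemann sums, and it equals $K$. Thus $K$ is
compact and convex, and each of its points comes from a measure with at most
$\binom{n+2d}{n}$ atoms.

A nonzero polynomial cannot vanish on an open set. Hence the normalized Lebesgue
measure on $\X$ gives a point of $K$ whose moment matrix is positive definite.

\subsection{Approximations of the moment set}
For $r\geq1$, let $S_r$ be the set of linear functionals $L$ on $\R[x]_{2r}$ such
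that
\begin{equation}\label{eq:S}
L(1)=1,\qquad L(g_jq^2)\geq0\quad\text{for }0\leq j\leq m
\text{ and all }q\text{ with }\deg(g_jq^2)\leq2r.
\end{equation}
These inequalities say that the moment and localizing matrices of order $r$ are
positive semidefinite. They imply that $L$ is nonnegative on the truncated
quadratic module
\[
Q_r:=\Big\{\sum_{j=0}^m\sigma_jg_j:\ \sigma_j\text{ SOS},\
\deg(\sigma_jg_j)\leq2r\Big\}.
\]
Let $S_\infty$ be the set of linear functionals on $\R[x]$ which satisfy
\eqref{eq:S} with no restriction on the degree. For $\delta\geq0$, let $K_\delta$
consist of the restrictions to $\R[x]_{2d}$ of the elements of $S_{d+\delta}$.
This is the section $y_0=1$ of the cone
$\mathcal M^{\mathsf{SDP}}_{2(d+\delta)}(\X)$ of \cite{source}. Clearly
$K\subseteq K_{\delta+1}\subseteq K_\delta$, and $\M(\y)\succcurlyeq0$ on all
these sets.

\begin{lem}\label{lem:bound}
If $L\in S_r$ and $|\alpha|\leq2r$, then $|L(x^\alpha)|\leq1$.
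\end{lem}

\begin{proof}
For $|\beta|<r$, the constraints for $g_0$ and $g_1$ give
$L(x_i^2x^{2\beta})\leq L(\|x\|^2x^{2\beta})\leq L(x^{2\beta})$. By induction,
$L(x^{2\beta})\leq1$ for $|\beta|\leq r$. Now write $\alpha=\beta+\gamma$ with
$|\beta|,|\gamma|\leq r$ and expand $L((x^\beta\pm x^\gamma)^2)\geq0$.
\end{proof}

So $S_r$ and $K_\delta$ are compact and convex. Likewise $S_\infty$ is a closed,
hence compact, subset of the cube $[-1,1]^{\N^n}$ with the topology of
coordinatewise convergence, and $L\mapsto L(h)$ is continuous on it for each
polynomial $h$.

The next statement is the convergence theorem of \cite{lasserre}, which is deduced
there from Putinar's theorem. We prove it directly.

\begin{prop}\label{prop:max}
For every $f\in\R[x]$, the numbers $\max_{L\in S_r}L(f)$, defined for
$2r\geq\deg f$, decrease to $\max_\X f$ as $r\to\infty$.
\end{prop}

\begin{proof}
These numbers are nonincreasing, and they are at least $\max_\X f$ because
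evaluation at a point of $\X$ belongs to $S_r$. By Lemma~\ref{lem:bound}, a
diagonal subsequence of maximizers converges on every monomial to an element of
$S_\infty$. It therefore suffices to show that the maximum of $L(f)$ over
$S_\infty$ is attained by evaluation at a point of $\X$.

Call a nonempty compact set $F\subseteq S_\infty$ \emph{stable} if, for every
$L\in F$ and every $q\in\R[x]$ with $L(q^2)>0$, it contains the reweighted
functional
\[
L^q:\ p\mapsto L(q^2p)/L(q^2).
\]
By \eqref{eq:S}, $S_\infty$ is stable. For a stable $F$ and a polynomial $h$, let
$\lambda:=\max_{L\in F}L(h)$ and let $F[h]$ be the nonempty compact set of
maximizers. Take $L\in F[h]$ and $q\in\R[x]$. For small $|t|$ we have
$L((1+tq)^2)>0$, so $L^{1+tq}\in F$ and $L^{1+tq}(h)\leq\lambda$. As
$L(\lambda-h)=0$, this reads
\[
0\leq L\big((\lambda-h)(1+tq)^2\big)
=2t\,L\big((\lambda-h)q\big)+t^2L\big((\lambda-h)q^2\big).
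\]
Since $t$ can have either sign, the coefficient of $t$ vanishes:
\begin{equation}\label{eq:eigen}
L(hq)=\lambda\,L(q)\qquad\text{for all }L\in F[h],\ q\in\R[x].
\end{equation}
With $q^2$ in place of $q$, this gives $L^q(h)=\lambda$ whenever $L(q^2)>0$. Hence
$F[h]$ is stable too.

We can thus form the nested stable sets $F_0:=S_\infty[f]$ and
$F_i:=F_{i-1}[x_i]$, $i=1,\dots,n$. Let $L\in F_n$ and $a_i:=L(x_i)$. By
\eqref{eq:eigen}, $L(x_iq)=a_iL(q)$ for all $i$ and $q$, so $L$ is evaluation at
$a=(a_1,\dots,a_n)$. Finally $g_j(a)=L(g_j)\geq0$, so $a\in\X$, and $L$ maximizes
$L(f)$ because $L\in F_0$.
\end{proof}

\section{The ideal problem and its approximation}\label{sec:ideal}

Problem \eqref{eq:design} and its relaxation of order $\delta$ are
\begin{equation}\label{eq:problems}
\rho:=\max_{\y\in K}\ \log\det\M(\y),\qquad\qquad
\rho_\delta:=\max_{\y\in K_\delta}\ \log\det\M(\y),
\end{equation}
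with $\log0=-\infty$. Both are convex problems, since $\log\det$ is concave.

\subsection{Christoffel polynomials}
If $\M(\y)\succ0$, the \emph{Christoffel polynomial} of $\y$ is
\[
p_\y(x):=\vv_d(x)^\top\M(\y)^{-1}\vv_d(x)\ \in\R[x]_{2d}.
\]
Equivalently, it is the sum of the squares of an $L_\y$-orthonormal basis of
$\R[x]_d$. For every $\z$,
\begin{equation}\label{eq:trace}
L_\z(p_\y)=\tr\big(\M(\y)^{-1}\M(\z)\big),\qquad\text{and in particular}\quad
L_\y(p_\y)=N.
\end{equation}

\begin{lem}\label{lem:compare}
Let $\M(\y),\M(\z)\succ0$ and $\eps\geq0$. If $L_\y(p_\z)\leq N$ and
$L_\z(p_\y)\leq N+\eps$, then
\[
0\leq\log\det\M(\z)-\log\det\M(\y)\leq\eps,\qquad
e^{-\sqrt\eps}\,\M(\y)\preccurlyeq\M(\z)\preccurlyeq e^{\sqrt\eps}\,\M(\y).
\]
In particular, $\y=\z$ if $\eps=0$.
\end{lem}

\begin{proof}
Let $e^{t_1},\dots,e^{t_N}$ be the eigenvalues of
$\M(\y)^{-1/2}\M(\z)\M(\y)^{-1/2}$. By \eqref{eq:trace}, the hypotheses are
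$\sum e^{-t_i}\leq N$ and $\sum e^{t_i}\leq N+\eps$. From $e^{\pm t}\geq1\pm t$ we
get $0\leq\sum t_i\leq\eps$, which is the first claim. From
$e^t+e^{-t}\geq2+t^2$ we get $\sum t_i^2\leq\eps$, which implies the second.
\end{proof}

Next comes the argument of Kiefer and Wolfowitz \cite{kw}. It uses only convexity,
so it handles both problems in \eqref{eq:problems}.

\begin{lem}\label{lem:kw}
Let $C=K$ or $C=K_\delta$. Then $\log\det\M$ has a unique maximizer $\y$ on $C$.
It satisfies $\M(\y)\succ0$ and
\begin{equation}\label{eq:kw}
L_\z(p_\y)\leq N\qquad\text{for all }\z\in C.
\end{equation}
In particular, $p_\y\leq N$ on $\X$.
\end{lem}

\begin{proof}
On the compact set $C$ the matrix $\M$ is positive semidefinite, and its
determinant is continuous and somewhere positive. So a maximizer $\y$ exists, and
$\M(\y)\succ0$. For $\z\in C$, the derivative of $\log\det\M(\y+t(\z-\y))$ at
$t=0$ is $L_\z(p_\y)-N$. It is nonpositive because $C$ is convex, which proves
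\eqref{eq:kw}. Two maximizers both satisfy \eqref{eq:kw}, so they coincide by
Lemma~\ref{lem:compare} with $\eps=0$. For the last claim take $\z=\vv_{2d}(x)$
with $x\in\X$.
\end{proof}

\subsection{The ideal problem}
The following is \cite[Theorem~4.2]{source}. Its proof does not use the
polynomials $g_j$.

\begin{thm}\label{th:ideal}
Let $\X\subset\R^n$ be any compact set with nonempty interior. The first problem
in \eqref{eq:problems} has a unique solution $\y^\star$, and the Christoffel
polynomial $p^\star:=p_{\y^\star}$ satisfies $\max_\X p^\star=N$. Moreover,
$\y^\star$ is the moment vector of a measure $\mu^\star$ with at least $N$ and at
most $\binom{n+2d}{n}$ atoms, all lying in $\{x\in\X:\ p^\star(x)=N\}$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:kw} gives $\y^\star$ and shows that $p^\star\leq N$ on $\X$. Like
every point of $K$, $\y^\star$ comes from a measure $\mu^\star$ on $\X$ with at
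most $\binom{n+2d}{n}$ atoms. There are at least $N$ atoms because $\M(\y^\star)$
has rank $N$. By \eqref{eq:trace}, $\int(N-p^\star)\,d\mu^\star=0$, so $p^\star=N$
at each atom.
\end{proof}

\subsection{The semidefinite relaxations}
From now on $\X$ is again as in \eqref{eq:X}. The following is
\cite[Theorem~4.3]{source}.

\begin{thm}\label{th:sdp}
For every $\delta\geq0$:
\begin{enumerate}[label=\alph*)]
\item The second problem in \eqref{eq:problems} has a unique solution $\y_\delta$.
\item $\M(\y_\delta)\succ0$, and $p_\delta:=p_{\y_\delta}$ satisfies
$N-p_\delta\geq0$ on $\X$ and $L_{\y_\delta}(N-p_\delta)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
This is Lemma~\ref{lem:kw} for $C=K_\delta$, together with \eqref{eq:trace}.
\end{proof}

\subsection{Asymptotics}
We come to the main result, \cite[Theorem~4.4]{source}, which we state with error
bounds. They involve the gap
\[
\eps_\delta:=\max_{\z\in K_\delta}L_\z(p^\star)-N.
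\]

\begin{thm}\label{th:main}
As $\delta\to\infty$, the numbers $\eps_\delta$ decrease to $0$, and the following
hold.
\begin{enumerate}[label=\alph*)]
\item $\rho_\delta\to\rho$. More precisely, $0\leq\rho_\delta-\rho\leq\eps_\delta$.
\item $\y_\delta\to\y^\star=\int\vv_{2d}\,d\mu^\star$. More precisely,
$e^{-\sqrt{\eps_\delta}}\M(\y^\star)\preccurlyeq\M(\y_\delta)\preccurlyeq
e^{\sqrt{\eps_\delta}}\M(\y^\star)$.
\item $p_\delta\to p^\star$ coefficientwise, and
$e^{-\sqrt{\eps_\delta}}p^\star\leq p_\delta\leq e^{\sqrt{\eps_\delta}}p^\star$
on $\R^n$.
\item If $N-p^\star\in Q_{d+\delta}$ for some $\delta$, then $\y_\delta=\y^\star$.
In this case $\y_\delta$ solves the ideal problem and is represented by the
optimal design $\mu^\star$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\max_\X p^\star=N$, Proposition~\ref{prop:max} with $f=p^\star$ shows that
$\eps_\delta\downarrow0$. Both $\y^\star$ and $\y_\delta$ lie in $K_\delta$, so
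\eqref{eq:kw} and the definition of $\eps_\delta$ give
\[
L_{\y^\star}(p_\delta)\leq N,\qquad L_{\y_\delta}(p^\star)\leq N+\eps_\delta.
\]
Lemma~\ref{lem:compare} with $\y=\y^\star$ and $\z=\y_\delta$ now yields a) and
b). Inverting the matrices in b) yields c). If $N-p^\star\in Q_{d+\delta}$, then
$L(N-p^\star)\geq0$ for all $L\in S_{d+\delta}$. Thus $\eps_\delta=0$, and d)
follows from b).
\end{proof}

\begin{rem}[Other criteria]
Proposition~\ref{prop:max} also shows that $\bigcap_\delta K_\delta=K$. Indeed,
if $\z\in K_0\setminus K$, a separating hyperplane gives $f\in\R[x]_{2d}$ with
$L_\z(f)>\max_\X f$, so $\z\notin K_\delta$ for large $\delta$. Hence, for any
upper semi-continuous criterion, the limit points of maximizers over $K_\delta$
are maximizers over $K$, and the optimal values converge. This applies to the
criteria of Kiefer considered in \cite{journal}.
\end{rem}

\section{Recovering the certificate}\label{sec:cert}

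The proofs above do not need dual variables. In \cite{source}, however, the
multipliers also provide an SOS certificate for $N-p_\delta$, which is used there
to extract the design. For completeness we recover it by the standard closedness
argument, as in \cite{ps}.

\begin{prop}\label{prop:cert}
If $h\in\R[x]_{2r}$ and $L(h)\geq0$ for all $L\in S_r$, then $h\in Q_r$.
Consequently $N-p_\delta\in Q_{d+\delta}$ for every $\delta$, and
$\y_\delta=\y^\star$ if and only if $N-p^\star\in Q_{d+\delta}$.
\end{prop}

\begin{proof}
Let $\Lambda$ be integration against the normalized Lebesgue measure on $\X$. Then
$\Lambda(g_jq^2)>0$ for all $q\neq0$. So there is $c>0$ such that
$\Lambda(\sum_j\sigma_jg_j)\geq c\sum_j\tr G_j$ for every element of $Q_r$, where
the $G_j\succcurlyeq0$ are Gram matrices of the $\sigma_j$. A convergent sequence
in $Q_r$ therefore has bounded Gram matrices, which shows that the convex cone
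$Q_r$ is closed.

If $h\notin Q_r$, some linear functional $L$ is nonnegative on $Q_r$ and negative
at $h$. For small $\eta>0$ the same is true of $L+\eta\Lambda$, which is positive
at $1$. Normalizing it gives an element of $S_r$ that is negative at $h$, a
contradiction. The remaining claims follow from \eqref{eq:kw} and
Theorem~\ref{th:main}~d).
\end{proof}

\begin{rem}[Rates]
By Proposition~\ref{prop:cert}, $\eps_\delta$ is the least $\eps$ for which
$N+\eps-p^\star\in Q_{d+\delta}$. Any degree bound for such certificates thus
gives a rate in Theorem~\ref{th:main}. For instance, the bound announced in
\cite{rates} reads $\eps_\delta=O(\delta^{-2}\log^4\delta)$. Granting it,
$\rho_\delta-\rho$ is of at most this order and
$\|\y_\delta-\y^\star\|=O(\delta^{-1}\log^2\delta)$.
\end{rem}

\section{Example}\label{sec:example}

The following variant of an example of Stengle \cite{stengle} shows that the
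passage to the limit cannot be avoided. Take $n=d=1$, $g_1=1-x^2$ and
$g_2=(1-4x^2)^3$, so that $\X=[-\frac12,\frac12]$. Here $\det\M(\y)=y_2-y_1^2$,
whence $\y^\star=(1,0,\frac14)$ and $p^\star=1+4x^2$.

Suppose that $N-p^\star=1-4x^2$ could be written as
$\sigma_0+\sigma_1g_1+\sigma_2g_2$ with SOS polynomials $\sigma_j$. Then
$\sigma_0$ and $\sigma_1$ would vanish at $x=\frac12$, necessarily to order at
least two, and so would the whole sum. But $1-4x^2$ has a simple zero there. By
Proposition~\ref{prop:cert}, no relaxation is exact.

The convex set $K_\delta$ is invariant under $y_1\mapsto-y_1$, and the largest
value of $y_2$ on it is $(1+\eps_\delta)/4$. Therefore
$\y_\delta=(1,0,(1+\eps_\delta)/4)$ and $\rho_\delta-\rho=\log(1+\eps_\delta)$
with $\eps_\delta>0$. So the bound in Theorem~\ref{th:main}~a) is asymptotically
attained.

\end{document}
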